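\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\hH}{\widehat H}
\newcommand{\acal}{\mathcal A}
\newcommand{\ecal}{\mathcal E}
\newcommand{\scal}{\mathcal S}
\newcommand{\ucal}{\mathcal U}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{defin}[theo]{{\sc Definition}}

\begin{document}

\title[Airy asymptotics without a parametrix]{Airy asymptotics of spectral Wigner functions without a parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hanin and Zelditch that the smoothed spectral Wigner function of a subquadratic Schr\"odinger operator has a complete Airy expansion at a strictly convex energy surface. Egorov's theorem shows that, at each point of phase space, the Weyl symbol of the propagator obeys a scalar linear ordinary differential equation in time. Unitarity determines its amplitude. Its phase is odd in time, so the implicit function theorem puts it in cubic form. The expansion obtained is uniform in a fixed two-sided neighborhood of the energy surface, and half of its coefficients vanish.
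\end{abstract}

\maketitle

We study Wigner functions associated with the operator
\[
\hH=-\tfrac{\hbar^2}{2}\Delta+V(x)\quad\text{on }L^2(\R^d),\qquad H(x,\xi)=\tfrac12|\xi|^2+V(x),
\]
where $V$ is smooth and real, and
\begin{equation}\label{SUBQ}
V(x)\to\infty\ \text{ as }|x|\to\infty,\qquad \sup|\partial^\gamma V|<\infty\ \text{ for }|\gamma|\ge2 .
\end{equation}
Points of phase space are written $z=(x,\xi)$ or $w=(q,p)$. The Weyl symbol of an operator with kernel $A(x,y)$ is
\[
\sigma_A(z)=\int_{\R^d}A\bigl(x+\tfrac v2,x-\tfrac v2\bigr)e^{-iv\cdot\xi/\hbar}\,dv .
\]
Let $\psi_j$ be an orthonormal eigenbasis of $\hH$ with eigenvalues $E_j$. The Wigner function $W_{\psi_j,\psi_j}$ is $(2\pi\hbar)^{-d}$ times the symbol of the projection onto $\psi_j$. For $f(\lambda)=\frac1{2\pi}\int\hat f(t)e^{it\lambda}dt$ in $\scal(\R)$, the smoothed spectral Wigner function is
\[
W_{\hbar,f,E}=\sum_j f\Bigl(\frac{E-E_j}{\hbar}\Bigr)W_{\psi_j,\psi_j}=(2\pi\hbar)^{-d}\,\sigma_{f((E-\hH)/\hbar)} .
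\]
The series converges in $\scal'$, and its sum is continuous by Lemma \ref{CUTOFF}.

The behavior of $W_{\hbar,f,E}$ near $\Sigma_E=\{H=E\}$ is governed by the Airy function. This picture goes back to Berry \cite{Ber77,Ber89} and Ozorio de Almeida \cite{O98}; see also \cite{TL}. Hanin and Zelditch proved it for the isotropic oscillator in \cite{HZ20,HZb}, and for strictly convex $B_E=\{H\le E\}$ in \cite{HZ22}. Our purpose is to give a simpler proof of the main theorem of \cite{HZ22}.

Let $\Xi_H$ be the Hamilton vector field, $\Phi^t$ its flow, and $M_t=D\Phi^t$. We use strict convexity in the following form:
\begin{equation}\label{HYP}
\begin{gathered}
\text{the midpoint of two distinct points of $\Sigma_E$ lies in $\{H<E\}$,}\\
\text{and}\quad \kappa:=\langle H''\,\Xi_H,\Xi_H\rangle>0\ \text{ on }\Sigma_E .
\end{gathered}
\end{equation}
Both conditions hold if $\Sigma_E$ is a regular level set bounding a convex body with positive principal curvatures, for instance if $V''>0$ and $E>\min V$. The inequality $\kappa>0$ is also what \cite{HZ22} takes from strict convexity to show that the phase is cubic. It implies $\Xi_H\ne0$ on $\Sigma_E$.

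The geometry is encoded in the midpoint map
\[
\Theta^t(w)=\tfrac12\bigl(w+\Phi^t(w)\bigr).
\]
We will see that if $H(z)<E$ and $z$ is close to $\Sigma_E$, there is exactly one pair $(t_+,w_+)$ with $t_+=t_+(E,z)>0$ small, $w_+\in\Sigma_E$ and $\Theta^{t_+}(w_+)=z$. Let $\gamma_z$ be the orbit segment from $w_+$ to $\Phi^{t_+}(w_+)$. Let $\beta_z$ be the surface swept out by the line segments from $z$ to $\gamma_z$, and let $\omega=dp\wedge dq$.

\begin{theo}\label{MAIN}
Assume \eqref{SUBQ} and \eqref{HYP}. Let $\hat f\in C_0^\infty((-a,a))$ equal $1$ on $(-a/2,a/2)$, where $a$ is less than the minimal period $T_{\min}$ of the closed orbits on $\Sigma_E$. There are $\epsilon>0$ and real smooth functions $\rho,u_{0,\nu},u_{1,\nu}$ on $\Omega=\{|H-E|<\epsilon\}$ such that for every $N$, uniformly on $\Omega$,
\begin{equation}\label{AIRY}
\begin{split}
\hbar^{d}\,W_{\hbar,f,E}={}&\hbar^{1/3}\Ai(-\hbar^{-2/3}\rho)\sum_{\nu<N}u_{0,\nu}\hbar^\nu\\
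&+\hbar^{2/3}\Ai'(-\hbar^{-2/3}\rho)\sum_{\nu<N}u_{1,\nu}\hbar^\nu+O(\hbar^{N+1/3}).
\end{split}
\end{equation}
The function $\rho$ has the sign of $E-H$. Where $H(z)<E$,
\begin{align}
\tfrac23\rho^{3/2}&=\int_{\gamma_z}(p-\xi)\cdot dq=\int_{\beta_z}\omega,\label{RHO}\\
u_{0,0}&=\frac{\sqrt2}{\pi^d}\,\rho^{1/4}\,\Bigl|\frac{dt_+}{dE}\Bigr|^{1/2}\det\bigl(I+M_{t_+}(w_+)\bigr)^{-1/2}.\label{U00}
\end{align}
Moreover $u_{0,\nu}=0$ for odd $\nu$, and $u_{1,\nu}=0$ for even $\nu$.
\end{theo}

The theorem of \cite{HZ22} is the case $z\in B_E$, $H(z)=E+O(\hbar^{2/3})$; a cutoff extends the coefficients to all of $B_E$. In that layer the proof also gives
\begin{equation}\label{EDGE}
\begin{aligned}
\rho&=2\kappa^{-1/3}(E-H)+O(|E-H|^2),\\
u_{0,0}&=2(2\pi)^{-d}\kappa^{-1/3}+O(|E-H|).
\end{aligned}
\end{equation}
The same scale appears in the work of Dean, Le Doussal, Majumdar and Schehr on trapped fermions \cite{DLMS}.

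Formulas \eqref{RHO} and \eqref{U00} correct the ones printed in the arXiv version of \cite{HZ22}. That version has $\frac43$ in place of $\frac23$, which is the factor appropriate to the difference of the two critical values, that is, to twice the area. It has the power $-\frac12$ on $dt_+/dE$, which would make $u_{0,0}$ vanish on $\Sigma_E$. It also has $\sqrt\pi$ for the normalizing constant. Section \ref{ISOHO} checks our constants against the oscillator.

\subsection{The Weyl symbol of the propagator}
Let $U(t)=e^{-it\hH/\hbar}$. By Lemma \ref{MID} below, there is $\delta_0>0$ such that $\Theta^t$ is a diffeomorphism of $\R^{2d}$ for $|t|\le\delta_0$. Put
\[
w^t(z)=(\Theta^t)^{-1}(z),\qquad \ecal(t,z)=H(w^t(z)).
\]
Thus $\ecal(t,z)$ is the energy of the arc of duration $t$ whose chord has midpoint $z$.

\begin{prop}\label{PROP}
Assume \eqref{SUBQ}. Let $\chi\in C_0^\infty(\R)$ be real, and put $K_\chi=H^{-1}(\supp\chi)$ and $\ucal(t,z)=\sigma_{U(t)\chi(\hH)}(z)$.
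\begin{enumerate}
\item[(i)] $\ucal=O(\hbar^\infty)$ locally uniformly on $\{(t,z)\in\R\times\R^{2d}: z\notin\Theta^t(K_\chi)\}$.
\item[(ii)] Let $\Omega\subset\R^{2d}$ be bounded and open, let $P=(-\delta_0,\delta_0)\times\Omega$, and suppose that $\chi=1$ near $\ecal(P)$. Then, locally uniformly on $P$,
\[
\ucal(t,z)\sim\exp\Bigl(-\frac i\hbar\int_0^t\ecal(s,z)\,ds\Bigr)\sum_{k\ge0}(i\hbar)^ka_k(t,z).
\]
The $a_k$ are real and smooth, $a_k(-t,z)=(-1)^ka_k(t,z)$, and
\[
a_0(t,z)=2^d\det\bigl(I+M_t(w^t(z))\bigr)^{-1/2}.
\]
\end{enumerate}
\end{prop}

The formula in (ii) is classical \cite{BS,Mar,Ber89}. Osborn and Kondratieva \cite{OK} derive it from Maslov's WKB theory on $T^*(T^*\R^d)$. In \cite{HZ22} it is derived from the Herman--Kluk parametrix, by complex stationary phase in $3d$ variables and the evaluation of the Hessian determinant. The derivation below needs no parametrix, no Hamilton--Jacobi or transport equation, and no stationary phase.

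\subsection{Outline of the proof of Theorem \ref{MAIN}}
Multiplying a Weyl symbol by $z_j$ amounts to taking an anticommutator with a position or momentum operator. By Egorov's theorem, multiplying the symbol of $U(t)\Op(g)$ by $z_j$ therefore amounts, to leading order, to multiplying $g$ by $\Theta^t_j$. So any multiple of $\Theta^t_j-z_j$ in $g$ can be traded for a power of $\hbar$. If $\Theta^t-z$ has no zero on $\supp g$, this proves (i). If it has one nondegenerate zero, then all these symbols are asymptotically multiples of $\ucal$. In particular $i\hbar\partial_t\ucal$ is a multiple of $\ucal$, and solving this scalar equation proves (ii).

It remains to integrate in $t$. Part (i) and convexity dispose of the times away from $0$. Near $0$ the phase is odd in $t$, so its cubic normal form is elementary. This replaces the analysis of the Lagrangian fold and the preparation theorem used in \cite{HZ22}.

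\subsection{Sources of the ideas}
The midpoint construction and the reduction to a time integral are those of \cite{Ber89,O98,HZ22}. Since $\sigma_A(z)$ is $2^d$ times the trace of $A$ against the reflection through $z$ \cite{Gr,Roy}, the functional $A\mapsto\sigma_{U(t)A}(z)$ is a twisted trace. The principle that twisted traces localize at fixed points is familiar in deformation quantization \cite{Fed}, and Lemma \ref{REDUCE} is an instance of it. We have not seen it used to obtain a differential equation for the propagator. Lemma \ref{CUBIC} is the odd case of the normal form of Chester, Friedman and Ursell \cite{CFU}, for which we give a direct proof. Lemma \ref{STEP} is Bleistein's integration by parts \cite{Bl}.

\section{Background on classical mechanics and Weyl calculus}

\subsection{The midpoint map}

\begin{lem}\label{MID}
There is $\delta_0>0$ such that the following hold for $|t|\le\delta_0$.
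\begin{enumerate}
\item[(a)] $\Theta^t$ is a diffeomorphism of $\R^{2d}$, and $w^t(z)$ is smooth in $(t,z)$.
\item[(b)] $\ecal$ is even in $t$, and $\ecal(t,z)=H(z)+\frac18\kappa(z)t^2+O(t^3)$.
\item[(c)] If $\gamma(s)=\Phi^s(w^t(z))$ for $0\le s\le t$, and $\beta$ is the cone over $\gamma$ with vertex $z$, then
\[
\int_\beta\omega=\int_\gamma(p-\xi)\cdot dq=t\,\ecal(t,z)-\int_0^t\ecal(s,z)\,ds .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $H''$ is bounded, $\|M_t-I\|\le e^{C|t|}-1$. So $\Theta^t-\mathrm{id}$ is a contraction for small $|t|$.

(b) From $\Theta^{-t}\circ\Phi^t=\Theta^t$ we get $w^{-t}=\Phi^t(w^t)=2z-w^t$. Conservation of energy shows that $\ecal$ is even, and that $2\ecal=H(z+h)+H(z-h)$ with $h=w^t-z=-\frac t2\Xi_H(z)+O(t^2)$. Now expand in $h$.

(c) The form $(p-\xi)\cdot dq$ is a primitive of $\omega$, and its integral over any segment centered at $z$ is zero. Stokes' theorem gives the first equality. Let $(q_0,p_0)$ and $(q_1,p_1)$ be the endpoints of $\gamma$, regarded as functions of $t$ with $z$ fixed. Then $\dot q_0=-\dot q_1$ and $p_0+p_1=2\xi$. The first variation formula for the action gives
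\[
\frac{d}{dt}\Bigl(\int_\gamma p\cdot dq-t\ecal\Bigr)=p_1\cdot\dot q_1-p_0\cdot\dot q_0-\ecal=\frac d{dt}\,\xi\cdot(q_1-q_0)-\ecal .
\]
Integrate from $0$ to $t$.
\end{proof}

\subsection{Weyl calculus}
Let $\Op$ denote Weyl quantization, the inverse of $A\mapsto\sigma_A$. Let $Z_1,\dots,Z_{2d}$ be the position and momentum operators, and put $Z_j(t)=U(t)^*Z_jU(t)$. The definition of $\sigma_A$ gives
\begin{equation}\label{ANTI}
\sigma_{Z_jA+AZ_j}(z)=2z_j\,\sigma_A(z).
\end{equation}
If $A$ is of trace class, then $\sigma_A$ is continuous and
\begin{equation}\label{NORMS}
\sup|\sigma_A|\le2^d\|A\|_{\rm tr},\qquad \|\sigma_A\|_{L^2}=(2\pi\hbar)^{d/2}\|A\|_{\rm HS}.
\end{equation}
The inequality follows from Cauchy--Schwarz for operators of rank one, and the identity is Plancherel's.

We use three textbook results, valid under \eqref{SUBQ}. Here $S(\langle w\rangle)$ is the space of functions all of whose derivatives are $O(\langle w\rangle)$.

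\smallskip\noindent
\emph{Composition} \cite[Chapters 7 and 9]{DS}. If $e\in S(\langle w\rangle)$ and $g\in\scal$, the symbol of $\Op(e)\Op(g)$ has an expansion $\sum(i\hbar)^kC_k(e,g)$ in $\scal$, uniformly on bounded sets. The $C_k$ are real bidifferential operators, and $C_0(e,g)=eg$. The same holds in the opposite order. Also $\|\Op(g)\|_{\rm tr}$ is at most $\hbar^{-d}$ times a Schwartz seminorm of $g$.

\smallskip\noindent
\emph{Egorov's theorem} \cite{BR}, \cite[Chapter 2]{CR}. The group $U(t)$ preserves $\scal$. The symbol of $Z_j(t)$ has an expansion $\Phi^t_j+\sum_{k\ge1}\hbar^{2k}e_{j,k}$ in $S(\langle w\rangle)$, locally uniformly in $t$, with $e_{j,k}$ real and smooth in $(t,w)$.

\smallskip\noindent
\emph{Functional calculus} \cite{HR}, \cite[Chapters 8 and 9]{DS}. For real $\chi\in C_0^\infty(\R)$,
\[
\chi(\hH)\sim\Op(\chi(H))+\sum_{k\ge1}\hbar^{2k}\Op(\chi_k)
\]
in trace norm. Each $\chi_k$ is a finite combination of the $\chi^{(l)}(H)$, $l\ge1$, with real smooth coefficients.

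\smallskip
The following definition packages these results.

\begin{defin}
Fix an open set $P$ of parameters $(t,z)$ and a compact set $K\subset\R^{2d}$. A family of operators $A=A(t,z,\hbar)$ belongs to $\acal(K)$ if there are real functions $b_k(t,z,w)\in C^\infty(P\times\R^{2d})$, vanishing for $w\notin K$, such that for every $N\ge0$
\[
\Bigl\|A-\sum_{k<N}(i\hbar)^k\Op(b_k)\Bigr\|_{\rm tr}=O(\hbar^{N-d})
\]
locally uniformly on $P$. Quantization is in the variable $w$. We call $b_0$ the principal symbol of $A$.
\end{defin}

If $b_0=0$, then $A/(i\hbar)\in\acal(K)$. The operator $\chi(\hH)$ lies in $\acal(K_\chi)$. If $g(t,z,w)$ is real, smooth and supported in $w\in K$, and $G=\Op(g)$, then
\begin{equation}\label{DJ}
D_jG:=\tfrac12\bigl(Z_j(t)G+GZ_j\bigr)\in\acal(K),\quad\text{with principal symbol }\Theta^t_j\,g .
\end{equation}

Finally, we record that energies away from $E$ may be discarded.

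\begin{lem}\label{CUTOFF}
Let $f\in\scal(\R)$, and let $\chi\in C_0^\infty(\R)$ equal $1$ near $E$. Then, uniformly in $z$,
\begin{equation}\label{FT}
(2\pi\hbar)^dW_{\hbar,f,E}(z)=\frac1{2\pi}\int\hat f(t)e^{itE/\hbar}\,\sigma_{U(t)\chi(\hH)}(z)\,dt+O(\hbar^\infty),
\end{equation}
and the remainder is continuous in $z$.
\end{lem}

\begin{proof}
By Fourier inversion the remainder is the symbol of $F(\hH)$, where $F(\lambda)=f((E-\lambda)/\hbar)(1-\chi(\lambda))$ is $O(\hbar^\infty)$ in $\scal(\R)$. If $V\ge c|x|-C$ with $c>0$, as holds for convex $V$, then the number of eigenvalues below $\lambda$ is polynomially bounded in $\lambda$ and $1/\hbar$, and \eqref{NORMS} finishes the proof.

For arbitrarily slow growth we use Beals' theorem \cite[Chapter 8]{Zw}: if an operator and all its iterated commutators with the $Z_j$ are $O(\hbar^\infty)$ in norm, then its symbol is smooth and uniformly $O(\hbar^\infty)$. Let $R=(\hH-\min V+1)^{-1}$. By \eqref{SUBQ} we have $|\nabla V|^2\le C(V-\min V)$. Hence $[Z_j,\hH]R$ is bounded, as are the higher commutators of $\hH$. So all iterated commutators of $R$ are bounded, uniformly for $\hbar\le1$. By Duhamel's formula, those of $e^{isR}$ grow at most polynomially in $s$. Now $F(\hH)=F_1(R)$ for some $F_1$ that is $O(\hbar^\infty)$ in $C_0^\infty(\R)$. Thus Beals' theorem applies to $F_1(R)=\frac1{2\pi}\int\hat F_1(s)e^{isR}ds$.
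\end{proof}

\section{Division by the midpoint equations and the proof of Proposition \ref{PROP}}

For $A\in\acal(K)$ put
\[
\ell(A)=\sigma_{U(t)A}(z).
\]
This is a function of $(t,z)\in P$, and all estimates in this section are locally uniform on $P$. By \eqref{NORMS}, $\ell(A)=O(\hbar^{-d})$. Applying \eqref{ANTI} to $U(t)G$, and using $Z_jU(t)=U(t)Z_j(t)$, we obtain the exact identity
\begin{equation}\label{KEY}
\ell(D_jG)=z_j\,\ell(G).
\end{equation}

\subsection{Division}

\begin{lem}\label{DIVIDE}
Suppose that $A\in\acal(K)$ has principal symbol $\sum_j(\Theta_j^t-z_j)g_j$, where the $g_j$ are real, smooth and supported in $w\in K$. Then $\ell(A)=i\hbar\,\ell(A^\sharp)$ for some $A^\sharp\in\acal(K)$.
\end{lem}

\begin{proof}
Let $B=\sum_j(D_j-z_j)\Op(g_j)$. By \eqref{DJ}, $B\in\acal(K)$ has the same principal symbol as $A$. By \eqref{KEY}, $\ell(B)=0$. Take $A^\sharp=(A-B)/(i\hbar)$.
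\end{proof}

\begin{lem}\label{REDUCE}
Let $A\in\acal(K)$ have principal symbol $b_0$.
\begin{enumerate}
\item[(a)] If $z\notin\Theta^t(K)$ for all $(t,z)\in P$, then $\ell(A)=O(\hbar^\infty)$.
\item[(b)] Let $P$ and $\chi$ be as in Proposition \ref{PROP}(ii). There are real $c_k\in C^\infty(P)$, with $c_0=b_0(t,z,w^t(z))$, such that for every $N$
\[
\ell(A)=\Bigl(\sum_{k<N}(i\hbar)^kc_k\Bigr)\,\ucal+O(\hbar^{N-d}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply Lemma \ref{DIVIDE} with $g_j=b_0\,(\Theta_j^t-z_j)/|\Theta^t-z|^2$. Then apply it to $A^\sharp$, and so on. After $N$ steps, $\ell(A)=O(\hbar^{N-d})$.

(b) We may assume $K\supset K_\chi$. The principal symbol of $A-c_0\chi(\hH)$ is $b=b_0-c_0\chi(H)$, which vanishes at $w=w^t(z)$. Taylor's formula with integral remainder, in the global coordinates $\Theta^t(w)$, gives $b=\sum_j(\Theta^t_j-z_j)g_j$ with $g_j$ real and smooth in $(t,z,w)$. Multiply the $g_j$ by a fixed cutoff in $w$ equal to $1$ on $K$, and let $K'$ be its support. Lemma \ref{DIVIDE} gives
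\[
\ell(A)=c_0\,\ucal+i\hbar\,\ell(A^\sharp),\qquad A^\sharp\in\acal(K').
\]
Repeat this $N$ times.
\end{proof}

Part (a), with $A=\chi(\hH)$, is Proposition \ref{PROP}(i). We turn to (ii).

\subsection{The differential equation}
The function $\ucal=(2\pi\hbar)^d\sum_j\chi(E_j)e^{-itE_j/\hbar}W_{\psi_j,\psi_j}$ is a finite sum, and Wigner functions are real. Hence
\[
i\hbar\,\partial_t\ucal=\ell\bigl(\hH\chi(\hH)\bigr),\qquad \ucal(-t,z)=\overline{\ucal(t,z)} .
\]
By the functional calculus, $\ucal(0,z)=1+O(\hbar^\infty)$ on $\Omega$, and $\hH\chi(\hH)\in\acal(K_\chi)$ has principal symbol $H\chi(H)$. Lemma \ref{REDUCE}(b) therefore gives
\begin{equation}\label{ODE}
i\hbar\,\partial_t\ucal=\Bigl(\sum_{k<N}(i\hbar)^kc_k\Bigr)\ucal+O(\hbar^{N-d}),\qquad c_0=\ecal .
\end{equation}
For fixed $z$ this is a scalar linear equation. Put
\[
Q_N=\sum_{k<N}(i\hbar)^{k-1}\int_0^tc_k(s,z)\,ds .
\]
Since $c_0$ is real, $e^{\pm Q_N}=O(1)$. So $\partial_t(e^{-Q_N}\ucal)=O(\hbar^{N-d-1})$, and
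\[
\ucal=e^{Q_N}+O(\hbar^{N-d-1}).
\]
Expanding the exponential of the terms with $k\ge2$ gives the expansion in (ii), with real $a_k$ and $a_0=\exp\int_0^tc_1\,ds>0$. The phase $\int_0^t\ecal\,ds$ is odd in $t$, so the identity $\ucal(-t,z)=\overline{\ucal(t,z)}$ gives $a_k(-t,z)=(-1)^ka_k(t,z)$.

\subsection{The amplitude}
Fix $t$ and a real $g\in C_0^\infty(w^t(\Omega))$. Let $G=\Op(g)$ and $F=\sigma_{U(t)G}$. By Lemma \ref{REDUCE}(b) on $\Omega$, and by Lemma \ref{REDUCE}(a) off $\Theta^t(\supp g)$,
\[
|F|\to|g\circ w^t|\,a_0\quad\text{locally uniformly on }\R^{2d}\text{ as }\hbar\to0,
\]
where the limit is read as $0$ outside $\Omega$. Since $U(t)$ is unitary, \eqref{NORMS}, \eqref{KEY} and \eqref{DJ} give
\[
\|F\|_{L^2}=\|g\|_{L^2},\qquad \|z_jF\|_{L^2}=\|\sigma_{D_jG}\|_{L^2}=O(1).
\]
The second bound shows that no mass escapes to infinity. Hence
\[
\int|g(w^t(z))|^2a_0(t,z)^2\,dz=\int|g(w)|^2\,dw .
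\]
As $g$ is arbitrary, $a_0^2=\det D_zw^t=2^{2d}/\det(I+M_t(w^t))$. This proves Proposition \ref{PROP}. \qed

\section{The $t$ integral: odd phases}

We use Whitney's theorem \cite{Wh}, \cite[Appendix C.4]{Ho}: a smooth function of $(t,z)$ that is even in $t$ is a smooth function of $(t^2,z)$. An odd one is therefore $t$ times such a function.

\begin{lem}\label{CUBIC}
Let $\Psi(t,z)$ be real, smooth and odd in $t$, with $\partial_t\Psi=0$ and $\partial_t^3\Psi<0$ on $\{0\}\times\Sigma_E$. Near this set there are smooth real functions $\rho(z)$ and $\tau(t,z)$, with $\rho=0$ on $\Sigma_E$, with $\tau$ odd in $t$ and with $\partial_t\tau>0$, such that
\[
\Psi=\rho\,\tau-\tfrac13\tau^3 .
\]
\end{lem}

\begin{proof}
Write $\Psi=t\,G(y,z)$ with $y=t^2$, so that $\partial_t\Psi=G+2yG_y$. On $\{0\}\times\Sigma_E$ the function $G+2yG_y$ vanishes, and its $y$-derivative is $3G_y<0$. By the implicit function theorem it has a smooth zero $y_*(z)$, equal to $0$ on $\Sigma_E$. Define $\lambda(z)>0$ by $G_y(y_*,z)=-\lambda^3/3$. Then $G(y_*,z)=\frac23\lambda^3y_*$. With $\eta=y_*-y$, Taylor's formula at $y_*$ gives
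\[
\Psi=\lambda^3t\,\bigl(y_*-\tfrac13y+\eta^2r\bigr)
\]
for a smooth $r(y,z)$. Put $\rho=\lambda^2y_*$ and $\tau=\lambda t(1+\eta\mu)$, with $\mu(y,z)$ to be chosen. Multiplying out,
\[
\rho\,\tau-\tfrac13\tau^3=\lambda^3t\,\bigl(y_*-\tfrac13y+\eta^2(\mu-y\mu^2-\tfrac13y\eta\mu^3)\bigr).
\]
So we need $\mu-y\mu^2-\frac13y\eta\mu^3=r$. At $y=0$ this reads $\mu=r$, and the implicit function theorem gives a smooth solution for small $y$. Finally, $\partial_t\tau=\lambda>0$ on $\{0\}\times\Sigma_E$.
\end{proof}

Let $\rho\in C^\infty(\Omega)$ be real with $|\rho|<1$. An \emph{amplitude} is a real $A\in C^\infty(\R\times\Omega)$ that vanishes for large $|\tau|$, locally uniformly in $z$. Put
\[
I(A)=\frac1{2\pi}\int e^{i(\rho\tau-\tau^3/3)/\hbar}A(\tau,z)\,d\tau,
\]
\[
J_0=\hbar^{1/3}\Ai(-\hbar^{-2/3}\rho),\qquad J_1=i\hbar^{2/3}\Ai'(-\hbar^{-2/3}\rho).
\]
Substituting $\tau=-\hbar^{1/3}s$ in $\Ai(x)=\frac1{2\pi}\int e^{i(s^3/3+xs)}ds$ shows that $J_m=I(\tau^m)$ for $m=0,1$, as oscillatory integrals.

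\begin{lem}\label{STEP}
Let $A$ be an amplitude of parity $(-1)^m$ in $\tau$, where $m\in\{0,1\}$. There are a real $\alpha\in C^\infty(\Omega)$ and an amplitude $A^\sharp$ of the opposite parity such that, locally uniformly on $\Omega$,
\[
I(A)=\alpha J_m+i\hbar\,I(A^\sharp)+O(\hbar^\infty).
\]
If $m=0$, then $\alpha(z)=A(\sqrt{\rho(z)},z)$ wherever $\rho\ge0$.
\end{lem}

\begin{proof}
Write $A=\tau^mB(\tau^2,z)$ and put $\alpha=B(\rho,z)$. Take a real $\theta\in C_0^\infty(\R)$ equal to $1$ on $[-2,2]$. Since $B(y,z)-\alpha\theta(y)$ vanishes at $y=\rho$, it equals $(\rho-y)B_1(y,z)$ with $B_1$ smooth. Thus
\[
A=\alpha\,\tau^m\theta(\tau^2)+(\rho-\tau^2)\,\tau^mB_1(\tau^2,z).
\]
The derivative of the phase is $\rho-\tau^2$. One integration by parts turns the second term into $i\hbar I(A^\sharp)$, with $A^\sharp=\partial_\tau(\tau^mB_1(\tau^2,z))$. On the support of $1-\theta(\tau^2)$ we have $|\rho-\tau^2|\ge\tau^2/2$. Repeated integration by parts therefore gives $I(\tau^m\theta(\tau^2))=J_m+O(\hbar^\infty)$.
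\end{proof}

\section{Proof of Theorem \ref{MAIN}}

Put
\[
\Psi(t,z)=\int_0^t\bigl(E-\ecal(s,z)\bigr)\,ds .
\]
By Lemma \ref{MID}(b), $\Psi$ is odd in $t$, with $\partial_t\Psi(0,z)=E-H(z)$ and $\partial_t^3\Psi(0,z)=-\kappa(z)/4$. So Lemma \ref{CUBIC} applies. Choose $\delta<\min(\delta_0,a/2)$ and $\Omega=\{|H-E|<\epsilon\}$ so that its conclusion holds on $(-\delta,\delta)\times\Omega$. We will decrease $\epsilon$ finitely many times. In particular, we may assume that $\sqrt{|\rho|}<\min(1,\tau(\delta/2,z))$ on $\Omega$, and that locally uniform estimates are uniform.

Write $f=f_0+f_1$, where $\hat f_0\in C_0^\infty((-\delta,\delta))$ is real, even and equal to $1$ on $[-\delta/2,\delta/2]$. Then $\hat f_1$ is supported in $\delta/2\le|t|\le a$. We apply \eqref{FT} to $f_0$ and $f_1$ separately, with a different $\chi$ for each.

\subsection{Times away from zero}
Suppose that $\Theta^t(w)=z$ with $w,z\in\Sigma_E$. By \eqref{HYP}, $\Phi^t(w)=w$ and $\Xi_H(w)\ne0$. Since $a<T_{\min}$, this is impossible for $\delta/2\le|t|\le a$. By compactness there is $\epsilon_1>0$ such that $\Theta^t(w)\ne z$ for these $t$ whenever $|H(w)-E|\le\epsilon_1$ and $|H(z)-E|\le\epsilon_1$. Take $\epsilon<\epsilon_1$ and $\supp\chi\subset[E-\epsilon_1,E+\epsilon_1]$. Proposition \ref{PROP}(i) and \eqref{FT} give $W_{\hbar,f_1,E}=O(\hbar^\infty)$ on $\Omega$.

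\subsection{Times near zero}
Take $\chi$ as in Proposition \ref{PROP}(ii). Insert that expansion in \eqref{FT} and change variables from $t$ to $\tau$. This gives
\[
(2\pi\hbar)^dW_{\hbar,f_0,E}\sim\sum_{k\ge0}(i\hbar)^kI(A_k),\qquad A_k=\hat f_0\,a_k\,/\,\partial_t\tau .
\]
Each $A_k$, as a function of $(\tau,z)$, is an amplitude of parity $(-1)^k$. Apply Lemma \ref{STEP} to $A_0$, then to the odd amplitude $A_1+A_0^\sharp$, and so on. Since $I(A)=O(1)$ for every amplitude, we obtain real smooth functions $\alpha_\nu$ with
\[
(2\pi\hbar)^dW_{\hbar,f_0,E}=\sum_{\nu\le N}(i\hbar)^\nu\alpha_\nu\,J_{\nu\bmod2}+O(\hbar^{N+1}).
\]
The bounds $|\Ai(s)|\le C$ and $|\Ai'(s)|\le C\langle s\rangle^{1/4}$ show that the term $\nu=N$ is $O(\hbar^{N+1/3})$. This proves \eqref{AIRY}, with $u_{0,\nu}=(2\pi)^{-d}i^\nu\alpha_\nu$ for even $\nu$, with $u_{1,\nu}=(2\pi)^{-d}i^{\nu+1}\alpha_\nu$ for odd $\nu$, and with the other coefficients zero.

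\subsection{Calculation of $\rho$}
Differentiating the normal form gives
\begin{equation}\label{CRIT}
E-\ecal(t,z)=(\rho-\tau^2)\,\partial_t\tau .
\end{equation}
At $t=0$ this shows that $\rho$ has the sign of $E-H$. Let $H(z)<E$. By \eqref{CRIT}, the equation $\ecal(t,z)=E$ has exactly two solutions $\pm t_+$ in $(-\delta,\delta)$, given by $\tau(t_+,z)=\sqrt\rho$, and $t_+<\delta/2$. So $t_+$ and $w_+=w^{t_+}(z)$ are the unique pair described before Theorem \ref{MAIN}. Moreover,
\[
\tfrac23\rho^{3/2}=\Psi(t_+,z)=t_+\ecal(t_+,z)-\int_0^{t_+}\ecal(s,z)\,ds .
\]
By Lemma \ref{MID}(c), this is \eqref{RHO}.

\subsection{Calculation of $u_{0,0}$}
By the last assertion of Lemma \ref{STEP},
\begin{equation}\label{LEAD}
u_{0,0}=(2\pi)^{-d}\,a_0(t_+,z)\,/\,\partial_t\tau(t_+,z).
\end{equation}
Differentiating \eqref{CRIT} at $t_+$ gives $\partial_t\ecal=2\sqrt\rho\,(\partial_t\tau)^2$. Differentiating $\ecal(t_+,z)=E$ with respect to $E$ gives $dt_+/dE=1/\partial_t\ecal$. Hence
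\[
1/\partial_t\tau(t_+,z)=\sqrt2\,\rho^{1/4}\,(dt_+/dE)^{1/2}.
\]
With the value of $a_0$ from Proposition \ref{PROP}, this is \eqref{U00}, and Theorem \ref{MAIN} is proved. \qed

\medskip
On $\Sigma_E$ we have $\rho=0$ and $-\tau^3/3=-\kappa t^3/24+O(t^5)$, so $\partial_t\tau(0,z)=\kappa^{1/3}/2$. Then \eqref{EDGE} follows from \eqref{CRIT} at $t=0$ and from \eqref{LEAD} with $t_+=0$.

\section{Example: the isotropic oscillator}\label{ISOHO}

Let $H=\frac12|z|^2$. Then $\Theta^t=\cos(t/2)\,\Phi^{t/2}$, so $\ecal=H/\cos^2(t/2)$ and $a_0=\cos(t/2)^{-d}$. The leading term in Proposition \ref{PROP}(ii) is
\[
\cos(t/2)^{-d}\exp\bigl(-2i\tan(t/2)H/\hbar\bigr),
\]
which is Mehler's exact formula for $\sigma_{U(t)}$. With $s=H/E<1$ we have $\cos(t_+/2)=\sqrt s$, and
\[
\tfrac23\rho^{3/2}=E(t_+-\sin t_+)=2E\bigl(\arccos\sqrt s-\sqrt{s-s^2}\bigr).
\]
This is the area between the chord and the arc on a circle of radius $\sqrt{2E}$.

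Here $\kappa=2H$. If $H(z)=E+u(\hbar/2E)^{2/3}$ with $u$ bounded, then \eqref{AIRY} and \eqref{EDGE} give
\[
W_{\hbar,f,E}(z)=\frac{2}{(2\pi\hbar)^d}\Bigl(\frac{\hbar}{2E}\Bigr)^{1/3}\bigl(\Ai(u/E)+O(\hbar^{2/3})\bigr).
\]
This agrees, constants included, with the scaling law for the oscillator eigenspaces proved in \cite{HZ20}.

\end{document}
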